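\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{identity}[theorem]{Identity}

\def\RR{\mathbb R}
\def\B{\mathcal B}
\def\N{\mathcal N}
\def\F{\mathcal F}
\def\cL{\mathcal L}
\def\cR{\mathcal R}
\def\cT{\mathcal T}
\def\sH{\mathsf H}
\def\sk{\mathsf k}
\def\fb{\mathfrak b}
\def\f{\varphi}
\def\g{\gamma}
\def\l{\lambda}
\def\a{\alpha}
\def\om{\omega}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sech}{sech}

\title{The entropic $F$-theorem for the massive scalar field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the entropic $F$-theorem for the free scalar field of mass $m$ in three spacetime dimensions. The renormalised entanglement entropy of a disc of radius $R$ is strictly decreasing in $mR$, and its total decrease is the sphere free energy of the massless field. It is not stationary at the ultraviolet fixed point: its slope in $(mR)^2$ is exactly $-1/6$. In four dimensions we prove the inequality of the entropic $a$-theorem, with its sharp limit. The entropies are controlled by the massless modular Hamiltonian and are computed exactly as Fredholm determinants. Both inequalities then follow from one sum of squares identity.
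\end{abstract}

\section{Introduction}
This paper proves that the entanglement entropy of a ball evolves irreversibly along the renormalisation group flow generated by the mass of a free scalar field, in space dimensions $d=2$ and $d=3$.

\smallskip\noindent
{\it Background on irreversibility.}
For a conformal theory with $d=2$, the vacuum entropy of a disc of radius $R$ has the formal expansion $cR/\varepsilon-F$, where $\varepsilon$ is a cutoff and $F$ is the free energy on the three-sphere \cite{CHM}. The $F$-theorem, conjectured in \cite{MS,JKPS}, says that $F$ decreases along every flow. Its entropic form, proposed by Liu and Mezei \cite{LiM}, says that
\[
\F(R)=RS'(R)-S(R)
\]
decreases from the ultraviolet value of $F$ to the infrared one. Casini and Huerta derived the monotonicity from strong subadditivity \cite{CH12}. Casini, Test\'e and Torroba \cite{CTT} extended their argument to
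\begin{equation}\label{CTT}
R\,\Delta S''-(d-2)\,\Delta S'\le0 ,
\end{equation}
where $\Delta S$ is the entropy minus that of the ultraviolet theory. For $d=3$ this is an entropic version of the $a$-theorem \cite{KS}.

These derivations are formal, since they manipulate infinite entropies and singular limits of regions. Later versions, based on mutual information \cite{CHMY} or on the quantum null energy condition \cite{CST}, are also physical arguments. The rigorous work on universal terms that we know of concerns two spacetime dimensions \cite{LX,Xu1,Xu2}. We know of no flow with $d\ge2$ for which the theorem has been proved.

Even for the free scalar field, $\F$ has been known only through lattice computations \cite{LiM,KNPS2} and large mass expansions \cite{HW,Hu,KNPS1}. Klebanov, Nishioka, Pufu and Safdi \cite{KNPS2} asked whether $\F$ is stationary at the massless point and found numerical evidence that it is not. Recent work on free fields treats massless fermions \cite{AM}, anti-de Sitter space \cite{AST} and the massive scalar on an interval \cite{AF}.

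\smallskip\noindent
{\it The entropy of the massive vacuum.}
Let $\f_m$ be the vacuum state of mass $m$ on the algebra of the time-zero fields in a ball of radius $R$, and put $z=mR$. Fix a spherical harmonic of degree $\ell$ and retain finitely many radial modes. We show that the difference between the von Neumann entropies of $\f_m$ and $\f_0$ converges as the modes fill the ball, and that the limit $\Delta S_\ell(z)$ does not depend on their choice. We set
\begin{align}
\Delta S&=\Delta S_0+2\sum_{\ell\ge1}\Delta S_\ell &&(d=2),\label{def2}\\
\Delta S&=\lim_{N\to\infty}\Big(\sum_{\ell\le N}(2\ell+1)\Delta S_\ell+\frac{z^2}6\log\frac Nz\Big)&&(d=3).\label{def3}
\end{align}
With $N=R/\varepsilon$, the added term in \eqref{def3} is the usual area counterterm \cite{HW}.

For $d=2$ the renormalised entropy is $\F=F+z\Delta S'-\Delta S$, where
\begin{equation}\label{F}
F=\frac{\log2}8-\frac{3\zeta(3)}{16\pi^2}
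\end{equation}
is the sphere free energy of the massless scalar \cite{KPSS}. Theorem \ref{Fth} says that $\F$ decreases strictly from $F$ to $0$, and that
\[
\F(z)=F-\frac{z^2}6+O(z^{5/2})\quad(z\to0),\qquad \F(z)\sim\frac\pi{120\,z}\quad(z\to\infty).
\]
The first formula answers the question in \cite{KNPS2}. It agrees with the value suggested by the small region expansion of \cite{SU} for the operator $\phi^2$. The second was predicted in \cite{Hu,KNPS1}. For $d=3$, Theorem \ref{ath} gives \eqref{CTT} with strict inequality, and recovers the anomaly $a=1/360$ in the infrared limit.

The idea we start from is due to Longo and Morsella \cite{LM}. They write the massless modular Hamiltonian of the ball on Cauchy data, and obtain the entropy of a wave as its energy weighted by $1-r^2$, plus a Born type term. The massive and massless covariances differ by a superposition of waves, so their formula controls this difference and gives its modular energy $\Delta K$. This is what removes the cutoff. It also identifies $\Delta S$, for $d=2$, with the vacuum subtracted entropy $\Delta K-S(\f_m\|\f_0)$ of \cite{Ca08}. No knowledge of the massive modular Hamiltonian is needed.

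We then compare the two vacua on a light cone, as is done in \cite{BM,CST}. There $\Delta S_\ell$ becomes an average of logarithms of the determinants of one-dimensional inverse scattering theory. The step $\ell\to\ell+1$ is a Darboux transformation. This turns \eqref{CTT} into a sum of squares, and a trace formula evaluates the total decrease of $\F$.

We make no claim about interacting fields, and we do not compare $\Delta S$ with the mutual information regularisation of \cite{CHMY}.

\smallskip\noindent
{\it Content of this paper.}
Section 2 contains the facts we need on entropies, determinants and scattering. In Section 3 we construct $\Delta S_\ell$, and in Section 4 we compute it. The two irreversibility theorems are proved in Section 5. Some elementary formulas are left to an appendix.

\section{Abstract preliminaries}

\subsection{Entropy of quasi-free states}
Let $(E,\beta)$ be a real symplectic space, with Weyl relations $W(x)W(x')=e^{-i\beta(x,x')}W(x+x')$. A {\it covariance} is a scalar product $q$ on $E$ with $q+i\beta\ge0$ on the complexification. It defines the state $\f_q(W(x))=e^{-q(x,x)/2}$. We put
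\[
q^t=q+it\beta,\qquad t=\tanh\pi\tau\in(-1,1),\qquad d\nu=\frac{dt}4=\frac{\pi\,d\tau}{4\cosh^2\pi\tau}.
\]
The norms given by the Hermitian forms $q^t$ are all equivalent. For $c\ge1$ let
\begin{equation}\label{s}
\mathsf s(c)=\frac{c+1}2\log\frac{c+1}2-\frac{c-1}2\log\frac{c-1}2=\int\log\frac{c^2-t^2}{1-t^2}\,d\nu .
\end{equation}
Integral representations of this kind are a standard tool for free fields \cite{CH09}.

Fix a covariance $q_0$ such that $q_0+i\beta$ is positive definite and $E$ is separable. We write $\|\l\|_t$ for the norm of a linear functional with respect to $q_0^t$, and $S(\cdot\|\cdot)$ for Araki's relative entropy. An {\it exhaustion} is an increasing sequence of finite dimensional symplectic subspaces $E_n\subset E$ with dense union.

\begin{proposition}\label{gauss}
$(a)$ Let $\l$ be a bounded real functional. The state $W(x)\mapsto e^{i\l(x)}\f_{q_0}(W(x))$ has relative entropy $\int\|\l\|_t^2d\nu$ with respect to $\f_{q_0}$.

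$(b)$ Let $q_1$ be a covariance equivalent to $q_0$, and let $X_t$ be the operator that represents $q_1-q_0$ with respect to $q_0^t$. Assume $\int\|X_t\|_1d\nu<\infty$. Then, for every exhaustion, the von Neumann entropies satisfy
\[
\lim_n\big(S(\f_{q_1}|_{E_n})-S(\f_{q_0}|_{E_n})\big)=\int\Tr X_t\,d\nu-S(\f_{q_1}\|\f_{q_0})=\int\log\det(1+X_t)\,d\nu ,
\]
with values in $[-\infty,\infty)$.
\end{proposition}
\begin{proof}
Suppose first that $\dim E<\infty$. By Williamson's normal form, $S(\f_q)$ is the sum of $\mathsf s(c)$ over the symplectic eigenvalues $c$ of $q$. By \eqref{s}, it equals $\int\log\det q^t\,d\nu$ up to a constant.

The density matrix $\rho_0$ of $\f_{q_0}$ is faithful, and $-\log\rho_0$ is an even quadratic polynomial in the fields. Its expectation is therefore an affine function of the second moments. This function dominates $S(\f_q)$ and equals it at $q_0$, so it is the tangent of $S(\f_q)$ at $q_0$. Hence the state with covariance $q_1$ and mean $\l$ has relative entropy
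\[
\int\big(\|\l\|_t^2+\Tr X_t-\log\det(1+X_t)\big)d\nu .
\]

In general, apply this to $E_n$. The relative entropies increase to the relative entropy on $E$, by martingale convergence \cite[Ch.~5]{OP}. The norms of the restrictions of $\l$ increase to $\|\l\|_t$, which gives $(a)$.

For $(b)$, $X_t$ is replaced by its compression $X_{t,n}$ to $E_n$, which converges to $X_t$ in trace norm. By the min-max principle, $\Tr(X_{t,n}-\log(1+X_{t,n}))$ increases with $n$, so monotone convergence applies to it. Dominated convergence applies to $\Tr X_{t,n}$.
\end{proof}

\subsection{An invariance property of determinants}
The next lemma will let us change the Cauchy surface. The trace argument goes back to Helton and Howe \cite{HH}.

\begin{lemma}\label{inv}
Let $\Sigma$ be an injective selfadjoint contraction on a Hilbert space, and let $B_1,B_2$ be positive invertible operators with $B_j-1$ of trace class. Suppose that
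\[
C^*B_1C=B_2,\qquad C^*\Sigma C=\Sigma
\]
for an invertible $C$ with $C-1$ compact. Then the functions $D_j(t)=\det\big((1+t\Sigma)^{-1}(B_j+t\Sigma)\big)$ coincide on $(-1,1)$.
\end{lemma}
\begin{proof}
Put $Y_j=B_j^{-1}\Sigma$. Then $Y_2=C^{-1}Y_1C$, and $Y_2-Y_1$ is of trace class. Take the polar decomposition $C=V|C|$ for the scalar product $(\cdot,B_1\cdot)$. As $|C|^2=B_1^{-1}B_2$, the operator $|C|-1$ is of trace class, and so
\[
\Tr(Y_2^n-Y_1^n)=\Tr(V^{-1}Y_1^nV-Y_1^n).
\]
The unitary $V$ has an orthonormal eigenbasis, because $V-1$ is compact. In this basis the last operator has zero diagonal, so the trace vanishes.

For small $t$ we thus have
\[
\frac{D_2(t)}{D_1(t)}=\det(B_1^{-1}B_2)\exp\Tr\big(\log(1+tY_2)-\log(1+tY_1)\big)=\det(B_1^{-1}B_2).
\]
The $D_j$ are holomorphic off $\{t\in\RR:|t|\ge1\}$, hence proportional there. As $t\to i\infty$, the contractions $(1+t\Sigma)^{-1}$ tend strongly to $0$, so both $D_j$ tend to $1$.
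\end{proof}

\subsection{Reflection coefficients}
Let $\cR$ be a Schwartz function with $\cR(-k)=\overline{\cR(k)}$. We associate with it the operators $\sH(y)$ on $L^2(0,\infty)$ with kernel
\begin{equation}\label{hankel}
\sk(s+s'+2y),\qquad \sk(s)=\frac1{2\pi}\int\cR(k)e^{iks}dk .
\end{equation}
They are selfadjoint and of trace class. In trace norm, they are smooth in $y$ and continuous in $\cR$.

Put $\g=\tau^2+\frac14$. The operator $-\partial_y^2+\g\sech^2y$ has the transmission and reflection coefficients \cite[\S25]{LL}
\begin{equation}\label{PT}
\cT(k)=\frac{\Gamma(\frac12-ik+i\tau)\,\Gamma(\frac12-ik-i\tau)}{\Gamma(-ik)\,\Gamma(1-ik)},\qquad
\cR_\infty(k)=\frac{\cosh\pi\tau}{i\sinh\pi k}\,\cT(k).
\end{equation}
For real $k$ we have
\begin{equation}\label{modT}
|\cT(k)|^{-2}=\frac{\coth^2\pi k-t^2}{1-t^2}.
\end{equation}
We use the following case of classical results.

\begin{proposition}\label{scat}
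Let $\theta$ be a smooth odd real function whose derivatives grow at most polynomially. There is a unique real potential $V$, with $\int(1+y^2)|V|<\infty$ and no bound states, whose right reflection coefficient is $\cR=\cR_\infty e^{i\theta}$. Moreover:
\begin{itemize}
\item[$(a)$] Its transmission coefficient is $\cT$ and its left reflection coefficient is $\cR_\infty e^{-i\theta}$.
\item[$(b)$] $\det(1+\sH(y))>0$ and $V=-2\partial_y^2\log\det(1+\sH(y))$. With the left coefficient in place of $\cR$, this formula gives $V(-y)$. In particular, $V$ is a Schwartz function.
\item[$(c)$] The integrals of $V$, $V^2$ and $V'^2+2V^3$ do not depend on $\theta$.
\end{itemize}
\end{proposition}
\begin{proof}
The three coefficients form a unitary scattering matrix with the required reality property. The function $\cT$ is holomorphic and zero free in the upper half-plane, is $1+O(1/k)$ at infinity, and has a simple zero at $0$. Both reflection coefficients are Schwartz functions equal to $-1$ at $0$. These facts give the conditions of the characterisation theorem of Faddeev and Deift--Trubowitz \cite[\S5]{DT}, hence existence, uniqueness and $(a)$. Point $(b)$ is Dyson's solution of the Marchenko equation \cite{Dy}. The integrals in $(c)$ are coefficients of the expansion of $\log\cT$ at infinity \cite{ZF}.
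\end{proof}

\section{Preliminaries on partial waves}
Let $d\ge2$ and $D=(d-1)/2$. A dilation maps the pair $(m,R)$ to $(mR,1)$, so we work with the unit ball $B$, and $z=m$. On the Cauchy data $\Phi=\langle f,g\rangle\in C_0^\infty(B)^2$ we have
\[
\beta(\Phi_1,\Phi_2)=\tfrac12\big((g_1,f_2)-(f_1,g_2)\big),\qquad
q_m(\Phi,\Phi)=\tfrac12\big((f,\mu_mf)+(g,\mu_m^{-1}g)\big),
\]
where $\mu_m=(m^2-\nabla^2)^{1/2}$. The vacuum is $\f_m=\f_{q_m}$.

\begin{theorem}[Longo--Morsella \cite{LM}]\label{LM}
Let $\Phi=\langle f,g\rangle$ be smooth real Cauchy data with compact support in $\RR^d$. On the algebra of $B$, the massless coherent state with mean $2\beta(\Phi,\cdot)$ has the following entropy relative to $\f_0$:
\[
S_\Phi=\frac\pi2\int_B(1-r^2)\big(g^2+|\nabla f|^2\big)+\pi D\int_Bf^2 .
\]
\end{theorem}
Only the restriction of $\Phi$ to $B$ matters, so the support condition can be dropped. By Proposition \ref{gauss},
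\begin{equation}\label{key}
\int\|2\beta(\Phi,\cdot)\|_t^2\,d\nu=S_\Phi .
\end{equation}

Now fix a normalised real spherical harmonic $Y$ of degree $\ell$, and let $E$ be the space of the data in $C_0^\infty(B)^2$ with angular dependence $Y$. The states $\f_m$ factorise over these sectors. Set
\[
h=\ell+D,\qquad\a=h-\tfrac12,\qquad e_p=p^{1/2}r^{1-d/2}J_\a(pr)\,Y\quad(p>0).
\]
The $e_p$ are smooth, satisfy $-\nabla^2e_p=p^2e_p$, and implement the unitary Hankel transform in the sector. We have $(e_p,f)=p^hf^\sharp(p^2)$ with $f^\sharp$ entire. For complex data, put
\[
U_m(\om)=\tfrac12\big(g^\sharp(\om^2-m^2)+i\om f^\sharp(\om^2-m^2)\big).
\]
The substitution $p^2=\om^2-m^2$ gives
\begin{equation}\label{axis}
q_m^t[\Phi]=\fb_m^t[U_m],\qquad
\fb_m^t[U]:=\int_{|\om|>m}(1+t\sgn\om)\,|U(\om)|^2(\om^2-m^2)^\a d\om .
\end{equation}
By the Paley--Wiener theorem, $U_0$ runs through the Fourier transforms of $C_0^\infty(-1,1)$. In particular $q_0+i\beta$ is positive definite.

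These transforms are dense in the Hilbert space $\B$ of the entire functions of exponential type at most $1$ with
\[
\|U\|^2=\int_\RR|U(\om)|^2(1+|\om|)^{2\a}d\om<\infty .
\]
Each form $\fb_m^0$ is positive definite on $\B$ and, by Rellich's theorem, differs from $\|\cdot\|^2$ by a compact form. So all the $\fb_m^t$ give equivalent norms on $\B$.

\begin{lemma}\label{eval}
For $p\ge1$, the functionals $\l_\pm(U)=p^\a U(\pm p)$ satisfy
\[
\|\l_+\|_t\,\|\l_-\|_t\le Ce^{7\pi|\tau|/6},
\]
with $C$ independent of $p$ and $t$. Moreover $|U(\om)|+|U'(\om)|\le C\|U\|(1+|\om|)^{-\a}$ for $\om\in\RR$.
\end{lemma}
\begin{proof}
By symmetry we may assume $\tau\ge0$. Note that $(1-t)/(1+t)=e^{-2\pi\tau}$. So the functions $e^{\pm i\zeta}\zeta^{\a\pm i\tau}U(\zeta)$ lie in the Hardy spaces of the upper and lower half-planes, with squared norm $\fb_0^t[U]/(1+t)$. Therefore
\[
|\zeta|^\a|U(\zeta)|\le|\Im\zeta|^{-1/2}\,e^{|\Im\zeta|+\tau|\arg\zeta|}\,\fb_0^t[U]^{1/2}.
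\]
Apply Cauchy's formula on the circles of radius $\frac12$ about $p$ and $-p$. On them, $|\arg\zeta|$ is at most $\pi/6$ and $\pi$ respectively. This gives the first claim and, with $\tau=0$, the second for $|\om|\ge1$. On compact sets of $\mathbb C$, $U$ and $U'$ are bounded by $C\|U\|$.
\end{proof}

We shall use a simple criterion. A linear map $\Lambda$ from a Hilbert space to the entire functions of type at most $1$ is Hilbert--Schmidt into $\B$ if
\begin{equation}\label{HS}
|(\Lambda x)(\om)|\le C\|x\|(1+|\om|)^{-\a-1},\qquad\om\in\RR .
\end{equation}

\begin{lemma}\label{Am}
The map $A_m:U_0\mapsto U_m$ extends to an invertible operator on $\B$, and $A_m-1$ is compact.
\end{lemma}
\begin{proof}
For large $|\om|$, put $p=\om(1-m^2/\om^2)^{1/2}=\om+O(1/\om)$. Then
\[
A_mU(\om)=\tfrac12(1+\om/p)\,U(p)+\tfrac12(1-\om/p)\,U(-p).
\]
By Lemma \ref{eval}, $A_m-1$ satisfies \eqref{HS}. Since $A_m$ is injective, it is invertible by the Fredholm alternative.
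\end{proof}

So $q_m$ and $q_0$ are equivalent on $E$. Let $X_t$ represent $q_m-q_0$ as in Proposition \ref{gauss}. With $\om=(p^2+m^2)^{1/2}$, put $a=\frac1{2\om}-\frac1{2p}$ and $b=\frac{\om-p}2$.

\begin{proposition}\label{tr}
We have $\int\|X_t\|_1d\nu<\infty$, and
\begin{equation}\label{DK}
\Delta K_\ell:=\int\Tr X_t\,d\nu=\int_0^\infty\big(a\,S_{\langle e_p,0\rangle}+b\,S_{\langle0,e_p\rangle}\big)dp .
\end{equation}
\end{proposition}
\begin{proof}
We have
\[
(q_m-q_0)[\Phi]=\int_0^\infty\big(a\,|(e_p,g)|^2+b\,|(e_p,f)|^2\big)dp .
\]
Up to sign, $(e_p,g)$ and $(e_p,f)$ are the functionals in \eqref{key} for the waves $\langle e_p,0\rangle$ and $\langle0,e_p\rangle$. We show that the trace norm of the integrand is integrable for $dp\,d\nu$. Then \eqref{DK} follows from \eqref{key} and Fubini's theorem.

For $p\le1$, both entropies are $O(p^{2h})$ by Theorem \ref{LM}, while $a$ and $b$ are $O(1/p)$.

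For $p\ge1$, use $(e_p,g)=p^{1/2}(\l_++\l_-)$ and $i(e_p,f)=p^{-1/2}(\l_+-\l_-)$. The integrand becomes
\[
\frac{(\om-p)^2}{2\om p}\big(|\l_+|^2+|\l_-|^2\big)-\frac{m^2}{\om p}\,\Re\big(\bar\l_+\l_-\big).
\]
By Theorem \ref{LM} and Identity \ref{parts}, $S_{\langle0,e_p\rangle}=O(1)$ and $S_{\langle e_p,0\rangle}=O(p^2)$. Hence $\int\|\l_\pm\|_t^2d\nu=O(p)$, and the first term contributes $O(p^{-3})$. The second contributes $O(p^{-2})$, by Lemma \ref{eval}.
\end{proof}

Propositions \ref{gauss} and \ref{tr} give the following.
\begin{corollary}\label{DS}
The limit $\Delta S_\ell=\lim_n\big(S(\f_m|_{E_n})-S(\f_0|_{E_n})\big)$ exists and is the same for all exhaustions of $E$. We have
\[
\Delta S_\ell=\Delta K_\ell-S(\f_m|_E\,\|\,\f_0|_E)=\int\log\det(1+X_t)\,d\nu .
\]
\end{corollary}
Its finiteness will follow from Theorem \ref{det} and Proposition \ref{est}.

\section{The entropy of a partial wave}

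\subsection{Data on the light cone}
Let $\N$ be the closure of $C_0^\infty(0,\infty)$ in $H^{1/2}(\RR)$, and write $\hat\psi(k)=\int\psi(v)e^{ikv}dv$. Define the entire function $j_\a$ by $j_\a(\zeta^2)=\zeta^{-\a}J_\a(\zeta)$. For $\psi\in C_0^\infty(0,\infty)$ we put
\[
(N_m\psi)(\om)=\int_0^\infty\psi'(v)\,e^{i\om(u-1)}u^hj_\a\big((\om^2-m^2)u^2\big)dv,\qquad u=e^{-v}.
\]
This is an entire function of type at most $1$. It describes the field smeared along the cone $x_0=r-1$, at radius $r=u$.

\begin{lemma}\label{null}
For $m>0$ we have
\begin{multline}\label{cone}
\fb_m^t[N_m\psi]=\frac1{2\pi}\int_\RR\frac k{\sinh\pi k}\Big(\frac{\cosh\pi(k-\tau)}{\cosh\pi\tau}\,|\hat\psi(k)|^2\\
-m^{-2ik}\,\frac{\Gamma(h+ik)}{\Gamma(h-ik)}\,\overline{\hat\psi(-k)}\,\hat\psi(k)\Big)dk .
\end{multline}
For $m=0$, the same formula holds without the second term.
\end{lemma}
\begin{proof}
Let $\om>m$, $p=(\om^2-m^2)^{1/2}$ and $0<\Im k<h$. A boundary value of the Laplace transform \cite[6.621.1]{GR} is the absolutely convergent integral
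\[
\int_0^\infty u^{-1/2+ik}e^{i\om u}J_\a(pu)\,du=e^{i\pi h/2}e^{-\pi k/2}\,\Gamma(h+ik)\,\mathcal P_m(k,\om),
\]
where
\[
\mathcal P_m=m^{-1/2-ik}P^{-\a}_{-1/2+ik}(\om/m)\quad(m>0),\qquad
\mathcal P_0=\frac{\Gamma(-ik)\,(2\om)^{-1/2-ik}}{\sqrt\pi\,\Gamma(h-ik)} .
\]
Expand $\psi'$ in the powers $u^{ik}$ along $\Im k=\frac14$, and then move the contour to $\RR$. We get
\begin{equation}\label{mellin}
p^\a e^{i\om}(N_m\psi)(\om)=\frac{e^{i\pi h/2}}{2\pi}\int_\RR(-ik)\,\hat\psi(k)\,e^{-\pi k/2}\,\Gamma(h+ik)\,\mathcal P_m(k,\om)\,dk .
\end{equation}
The Legendre function is even in $k$. The Plancherel formula for the Mehler--Fock transform \cite{Ko} reads
\[
\int_1^\infty\Big|\int_0^\infty c(k)P^{-\a}_{-1/2+ik}(x)\,dk\Big|^2dx=\int_0^\infty\frac{\pi\,|c(k)|^2\,dk}{k\sinh\pi k\,|\Gamma(h+ik)|^2}.
\]
So, for $m>0$, the integral of $|N_m\psi|^2p^{2\a}$ over $\om>m$ equals
\[
\frac1{4\pi}\int_0^\infty\frac k{\sinh\pi k}\Big|e^{-\pi k/2}m^{-2ik}\frac{\Gamma(h+ik)}{\Gamma(h-ik)}\hat\psi(k)-e^{\pi k/2}\hat\psi(-k)\Big|^2dk .
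\]
For $m=0$, the Plancherel formula for the Mellin transform gives this expression without its cross terms. The integral over $\om<-m$ is obtained by replacing $\psi$ with $\bar\psi$. Adding the two with weights $1\pm t$ gives \eqref{cone}.
\end{proof}

\begin{lemma}\label{Nm}
Each $N_m$, $m\ge0$, extends to an isomorphism of $\N$ onto $\B$, and $N_m-N_0$ is compact.
\end{lemma}
\begin{proof}
By Lemma \ref{null}, $N_0$ is bounded and bounded below. The functions
\[
U(\om)=\int_0^2s^{h-1}\chi\big(\log(2/s)\big)e^{i\om(s-1)}ds,\qquad\chi\in C_0^\infty(0,\infty),
\]
are dense in $\B$. Expanding $\chi$ in the same way and comparing with \eqref{mellin}, we find $U=N_0\psi$ with
\[
\hat\psi(k)=\sqrt{2\pi}\,\frac{\Gamma(h-ik)}{\Gamma(1-ik)}\,\hat\chi(k).
\]
The multiplier is holomorphic and of polynomial growth in the upper half-plane. So $\psi$ is a Schwartz function supported in $[0,\infty)$, and belongs to $\N$. Thus $N_0$ is onto.

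As $j_\a'=-\frac12j_{\a+1}$, we have $(N_m-N_0)\psi(\om)=\int\psi'(v)M(\om,v)\,dv$ with
\[
M(\om,v)=\tfrac12e^{i\om(u-1)}u^{h+2}\int_0^{m^2}j_{\a+1}\big((\om^2-s)u^2\big)ds .
\]
The bound $J_\nu(\zeta)=O(\zeta^{-1/2})$ for large real $\zeta$ gives, for $u\le1$,
\[
|M|\le Cu(1+|\om|)^{-h-1},\qquad|\partial_vM|\le Cu(1+|\om|)^{-h}.
\]
By interpolation, the norm of $M(\om,\cdot)$ in $H^{1/2}(0,\infty)$ is at most $C(1+|\om|)^{-h-1/2}$. This proves \eqref{HS} for $N_m-N_0$, so $N_m$ is Fredholm of index zero.

The coefficient of $t$ in \eqref{cone} is $-\frac1{2\pi}\int k|\hat\psi|^2dk$. This form is non-degenerate on $\N$, since a vector in its kernel is constant on $(0,\infty)$ and square integrable. Hence $N_m$ is injective.
\end{proof}

\subsection{The determinant formula}
With $\cR_\infty$ as in \eqref{PT}, set
\begin{equation}\label{Rh}
\cR_h(k)=\cR_\infty(k)\,\frac{\Gamma(h+ik)}{\Gamma(h-ik)},\qquad\cL_h(y)=\log\det\big(1+\sH_h(y)\big),
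\end{equation}
where $\sH_h(y)$ is associated with $\cR_h$ by \eqref{hankel}. These objects depend on $\tau$.

\begin{theorem}\label{det}
For all $d\ge2$, $\ell\ge0$ and $z>0$,
\[
\Delta S_\ell(z)=\int\cL_{\ell+D}(-\log z)\,d\nu .
\]
\end{theorem}
\begin{proof}
Let
\[
O(k)=(\cosh\pi\tau)^{-1/2}\,\frac{\Gamma(1-ik)}{\Gamma(\frac12-ik+i\tau)} .
\]
The function $O(k)(1-ik)^{-1/2}$ and its inverse are bounded and holomorphic in the upper half-plane. So $\hat\xi=O\hat\psi$ defines an isomorphism $\psi\mapsto\xi$ of $\N$ onto $L^2(0,\infty)$. The reflection formula for $\Gamma$ gives
\[
|O(k)|^2=\frac{k\cosh\pi(k-\tau)}{\sinh\pi k\,\cosh\pi\tau},\qquad
-\frac k{\sinh\pi k}=\cR_\infty(k)\,O(k)\,\overline{O(-k)} .
\]
With $y=-\log m$, Lemma \ref{null} therefore reads
\begin{equation}\label{gram}
\fb_0^t[N_0\psi]=\|\xi\|_2^2,\qquad\fb_m^t[N_m\psi]=\big(\xi,(1+\sH_h(y))\xi\big).
\end{equation}

Give $\B$ the scalar product $\fb_0^0$, and let $1+t\Sigma$ represent $\fb_0^t$. The operator $\Sigma$ is injective by the end of the proof of Lemma \ref{Nm}. In \eqref{axis} and \eqref{cone} the coefficient of $t$ does not depend on $m$. So the forms
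\[
U\mapsto\fb_m^t[N_mN_0^{-1}U],\qquad U\mapsto\fb_m^t[A_mU]
\]
are represented by $B_1+t\Sigma$ and $B_2+t\Sigma$, with $B_j$ positive and invertible. The operators $B_j-1$ are of trace class, by \eqref{gram} and Proposition \ref{tr}.

The operator $C=N_0N_m^{-1}A_m$ transforms the first form into the second, and $C-1$ is compact by Lemmas \ref{Am} and \ref{Nm}. Lemma \ref{inv} gives $\det(1+X_t)=\det(1+\sH_h(y))$. We conclude by Corollary \ref{DS}.
\end{proof}

\subsection{The Darboux chain}
From now on $h\in\{\frac12,1,\frac32,\dots\}$, and primes on $\cL_h$, $u_h$, $V_h$ denote $y$-derivatives. By Proposition \ref{scat}, $V_h=-2\cL_h''$ is the potential with reflection coefficient $\cR_h$. Put
\[
u_h=\cL_{h+1}'-\cL_h' .
\]
\begin{proposition}\label{chain}
We have
\begin{gather}
\cL_h''+\cL_{h+1}''-2h\,(\cL_{h+1}'-\cL_h')=-u_h^2,\label{darb}\\
\int_\RR u_h^2\,dy=\frac1\pi\int_\RR\frac{k^2}{h^2+k^2}\,\log|\cT(k)|^{-2}\,dk .\label{trace}
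\end{gather}
\end{proposition}
\begin{proof}
We use Darboux's transformation, see \cite{DT}. Let $\phi$ be the solution of $-\phi''+V_h\phi=-h^2\phi$ with $e^{hy}\phi\to1$ at $+\infty$. It is positive, as there are no bound states, and $e^{hy}\phi\to1/\cT(ih)$ at $-\infty$. The function $w=h+\phi'/\phi$ decreases rapidly at both ends and satisfies
\begin{equation}\label{ricc}
V_h=w'+w^2-2hw .
\end{equation}
The operator $\partial_y+h-w$ maps solutions for the potential $V_h$ to solutions for $V_h-2w'$. At both ends it multiplies $e^{\pm iky}$ by $h\pm ik$. The new potential thus has transmission coefficient $\cT$, no bound states, and right reflection coefficient
\[
\cR_h(k)\,\frac{h+ik}{h-ik}=\cR_{h+1}(k).
\]
By uniqueness, $V_{h+1}=V_h-2w'$. Integrating from $+\infty$ gives $w=u_h$, and \eqref{darb} follows from \eqref{ricc}.

Next, $\int w=\log\cT(ih)$, and $\int V_h=2\g$ by Proposition \ref{scat}$(c)$. So \eqref{ricc} gives
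\[
\int u_h^2=2\g+2h\log\cT(ih).
\]
The function $\cT(k)(k+i)/k$ and its inverse are bounded in the upper half-plane. Hence Poisson's formula holds:
\[
\log\cT(is)=\frac s\pi\int\frac{\log|\cT(k)|}{s^2+k^2}\,dk,\qquad s>0.
\]
By Stirling's formula, $s\log\cT(is)\to-\g$ as $s\to\infty$. Thus $\pi\g=-\int\log|\cT|$, and \eqref{trace} follows.
\end{proof}

\subsection{Estimates}
We write $A\lesssim A'$ if $|A|\le C(1+|\tau|)^CA'$ for a constant $C$ independent of $h$, $y$ and $\tau$. Every power of $\tau$ is $\nu$-integrable. Put $\kappa=2\tau\coth\pi\tau$.

\begin{proposition}\label{est}
$(a)$ $V_h(y-\log h)\lesssim e^{-2|y|/3}$ and $h\,u_h(y-\log h)\lesssim e^{-2|y|/3}$.

$(b)$ As $h\to\infty$, locally uniformly in $y$,
\[
\cL_h(y-\log h)\to-\frac\g2\log(1+e^{-2y}),\qquad h\,u_h(y-\log h)\to-\frac\g2\sech^2y .
\]

$(c)$ For $h\neq1$ and $z=e^{-y}\le h$,
\[
\cL_h(y)+\frac{\g z^2}{2h(h-1)}+\delta_{h,1/2}\Big(\kappa z+\frac{\kappa^2z^2}2\Big)\lesssim(z/h)^{5/2}.
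\]
The first two $y$-derivatives of the left-hand side obey the same bound.
\end{proposition}
\begin{proof}
For $k=x+i\eta$ with $\eta=\frac13$ or $\frac54$, Stirling's formula gives
\begin{equation}\label{stir}
|\cR_\infty(k)|\le C(1+|\tau|+|x|)^{2\eta}e^{-\pi(|x|-|\tau|)_+},\qquad
\Big|\frac{\Gamma(h+ik)}{\Gamma(h-ik)}\Big|\le Ch^{-2\eta}.
\end{equation}
For $\eta=\frac13$ we also have $|\Gamma(h-ik)/\Gamma(h+ik)|\le C(h+|x|)^{2/3}$.

$(a)$ Move the contour in \eqref{hankel} to $\Im k=\frac13$; no pole is met. The traces and Hilbert--Schmidt norms of $\sH_h(y-\log h)$ and of its first two derivatives are then $\lesssim e^{-2y/3}$. For $\|\sH\|\le\frac12$ we can estimate
\[
\cL''=\Tr\sH''-\Tr\big((1+\sH)^{-1}\sH\sH''\big)-\Tr\big(((1+\sH)^{-1}\sH')^2\big).
\]
This proves the bound on $V_h$ for $y\ge y_0:=C\log(2+|\tau|)$. The left reflection coefficient gives it in the same way for $y\le-y_0$.

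By Proposition \ref{scat}$(c)$, $\|V_h\|_2\lesssim1$ and $\int(V_h'^2+2V_h^3)\lesssim1$. Since $\|V\|_\infty^2\le\|V\|_2\|V'\|_2$, we get $\|V_h'\|_2\lesssim1$ and then $\|V_h\|_\infty\lesssim1$. This covers $|y|\le y_0$.

Put $\bar V=\frac12(V_h+V_{h+1})$. By \eqref{darb},
\begin{equation}\label{quad}
(h-u_h)^2=h^2+\bar V,
\end{equation}
and $|\bar V(y-\log h)|\le W(y):=C(1+|\tau|)^Ce^{-2|y|/3}$. The set where $W<h^2$ is the line or a union of two half-lines. On it $h-u_h$ does not vanish, so it is positive, and $h|u_h|=h|\bar V|/(2h-u_h)\le W$. Where $W\ge h^2$, \eqref{quad} gives $h|u_h|\le3W$.

$(b)$ The functions $h^{-2ik}\cR_h(k)$ tend to $\cR_\infty$ in the Schwartz space. So $\cL_h(\cdot-\log h)$ converges, with its derivatives, to the function associated with the potential $\g\sech^2y$, which is $-\frac\g2\log(1+e^{-2y})$. The second limit follows from $u_h=-\bar V/(2h-u_h)$.

$(c)$ Move the contour to $\Im k=\frac54$. We cross the pole at $k=i$ and, if $h=\frac12$, the pole at $k=i/2$. By \eqref{stir},
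\[
\sk_h(s)+\frac{\g\,e^{-s}}{h(h-1)}+\delta_{h,1/2}\,\kappa e^{-s/2}\lesssim h^{-5/2}e^{-5s/4},
\]
and similarly for two derivatives. If $z/h\le(2+|\tau|)^{-C}$ with $C$ large, then $\|\sH_h(y)\|_2\le\frac12$. The claim then follows from the series $\cL=\Tr\sH-\frac12\Tr\sH^2+\cdots$. Otherwise $1\lesssim z/h$, and the claim follows from $(a)$.
\end{proof}

\section{Irreversibility of the flow}
Let $d=2$ or $3$, and $h_\ell=\ell+D$. Put $c_\ell=1$ if $d=2$, $c_\ell=\ell+1$ if $d=3$, and $c_{-1}=0$. The number $n_\ell$ of spherical harmonics of degree $\ell$ satisfies
\begin{equation}\label{mult}
n_\ell=c_\ell+c_{\ell-1},\qquad(d-1)\,n_\ell=2h_\ell c_\ell-2h_{\ell-1}c_{\ell-1}.
\end{equation}
We define
\[
Q(z)=\sum_{\ell\ge0}c_\ell\int u_{h_\ell}(-\log z)^2\,d\nu .
\]
By Proposition \ref{est}$(a)$, the series converges locally uniformly, and $Q(z)\to0$ as $z\to0$.

\begin{theorem}\label{sos}
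The limits \eqref{def2} and \eqref{def3} exist and define $C^2$ functions of $z>0$. They satisfy
\[
z^2\Delta S''-(d-2)\,z\,\Delta S'=-Q(z)<0 .
\]
\end{theorem}
\begin{proof}
By Theorem \ref{det}, Proposition \ref{est}$(c)$ and Identity \ref{mom}, as $\ell\to\infty$,
\begin{equation}\label{tail}
\Delta S_\ell=-\frac{z^2}{12\,h_\ell(h_\ell-1)}+O(\ell^{-5/2}).
\end{equation}
This holds locally uniformly in $z$, with two derivatives. So \eqref{def2} and \eqref{def3} converge locally in $C^2$.

With $y=-\log z$, the operator in the statement is $\mathcal D=\partial_y^2+(d-1)\partial_y$. Multiply \eqref{darb} by $c_\ell$, sum over $\ell\le N$ using \eqref{mult}, and integrate with respect to $\nu$. We get
\[
\mathcal D\sum_{\ell\le N}n_\ell\Delta S_\ell+c_N\big(\partial_y^2-2h_N\partial_y\big)\Delta S_{N+1}=-\sum_{\ell\le N}c_\ell\int u_{h_\ell}^2d\nu .
\]
By \eqref{tail}, the second term tends to $0$ if $d=2$. If $d=3$ it tends to $-z^2/3$, which is exactly $\mathcal D\big(\frac{z^2}6\log\frac Nz\big)$. This proves the identity.

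Suppose $Q(z)=0$. Then, for almost every $\tau$, the number $\cL_{h_\ell}'(y)$ does not depend on $\ell$. This is impossible, since it is asymptotic to $\g z^2/\ell^2$ by Proposition \ref{est}$(c)$.
\end{proof}

\begin{lemma}\label{IR}
As $z\to\infty$, we have $zQ(z)\to\pi/120$ if $d=2$, and $Q(z)\to1/45$ if $d=3$.
\end{lemma}
\begin{proof}
Put $\phi_h(y)=h\,u_h(y-\log h)$. Then
\[
z^{3-d}Q(z)=\int\sum_{h\in D+\mathbb N_0}\frac1h\Big(\frac hz\Big)^{d-3}\phi_h\Big(\log\frac hz\Big)^2d\nu .
\]
By Proposition \ref{est}$(a)$, the terms with $|\log(h/z)|>M$ have sum $\lesssim e^{-M/3}$. By $(b)$, the others form a convergent Riemann sum. The limit is therefore
\[
\frac14\int\g^2d\nu\,\int_\RR e^{(d-3)y}\sech^4y\,dy .
\]
The first factor is $1/60$ by Identity \ref{mom}. The second is $\pi/2$ if $d=2$ and $4/3$ if $d=3$.
\end{proof}

\subsection{The $F$-theorem}
\begin{theorem}\label{Fth}
Let $d=2$, and let $\F=F+z\Delta S'-\Delta S$ with $F$ as in \eqref{F}. Then
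\[
\F(z)=\int_z^\infty Q(s)\,\frac{ds}s .
\]
In particular $\F$ is positive, $\F'<0$, $\F(0^+)=F$ and $\F(\infty)=0$. Moreover,
\begin{align*}
\Delta S&=-\frac\pi8z-\frac{z^2}6+O(z^{5/2}),&\F&=F-\frac{z^2}6+O(z^{5/2})&&(z\to0),\\
\Delta S&=-\frac\pi6z+F-\frac\pi{240z}+o(z^{-1}),&\F&=\frac\pi{120z}+o(z^{-1})&&(z\to\infty).
\end{align*}
\end{theorem}
\begin{proof}
Sum the expansions in Proposition \ref{est}$(c)$ with the weights $n_\ell$. The terms in $\g z^2$ cancel, because $\sum_{\ell\in\mathbb Z}(\ell^2-\frac14)^{-1}=0$. Identity \ref{mom} then gives the expansion of $\Delta S$ at $0$. It may be differentiated, which gives that of $\F$. In particular $\F(0^+)=F$.

By Theorem \ref{sos}, $\F'=-Q/z$. We compute the total decrease by \eqref{trace}; all integrands are non-negative. We have
\[
\sum_{h\in\frac12+\mathbb N_0}\frac{k^2}{h^2+k^2}=\frac{\pi k}2\tanh\pi k,\qquad
\int\log|\cT(k)|^{-2}d\nu=\mathsf s(\coth\pi|k|),
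\]
the second formula by \eqref{modT} and \eqref{s}. Hence
\[
\int_0^\infty Q(z)\,\frac{dz}z=\int_0^\infty\mathsf s(\coth\pi k)\,k\tanh\pi k\,dk=F
\]
by Identity \ref{free}. This proves the integral formula for $\F$, and Lemma \ref{IR} gives its behaviour at infinity.

By Proposition \ref{est}, $\cL_h(-\log z)\lesssim1+\log(z/h)$ for $h\le z$, and $\cL_h(-\log z)\lesssim(z/h)^2$ for $h\ge z\ge1$. So $\Delta S/z$ is a dominated Riemann sum and, by part $(b)$ of that proposition,
\[
\lim_{z\to\infty}\frac{\Delta S}z=-\int\g\,d\nu\int_0^\infty\log(1+x^{-2})\,dx=-\frac\pi6 .
\]
The last expansion of $\Delta S$ follows by integrating $(\Delta S/z)'=(\F-F)/z^2$ from infinity.
\end{proof}

The result can be restated in terms of Araki's relative entropy alone.
\begin{corollary}
On the algebra of a disc of radius $R$, with $z=mR$, we have
\[
S(\f_m\|\f_0)=\frac\pi{48}z^3-\frac\pi8z-\Delta S(z).
\]
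Thus $S(\f_m\|\f_0)-\pi z^3/48$ is strictly convex in $z$, and equals $\pi z/24-F+o(1)$ as $z\to\infty$.
\end{corollary}
\begin{proof}
Relative entropy is additive over the sectors. By Corollary \ref{DS}, it suffices to compute $\Delta K=\sum n_\ell\Delta K_\ell$. By Identity \ref{parts}, the integrand in \eqref{DK} equals
\[
\frac{(\om-p)^2}{2\om}\,\frac\pi2\int_B(1-r^2)e_p^2+\frac{\pi a}2\Big(\int_{\partial B}e_p^2-\int_Be_p^2\Big).
\]
Each of the three terms has a fixed sign, and the sum of $e_p^2$ over all harmonics is the constant $p/2\pi$. Hence
\[
\Delta K=\frac\pi8\int_0^\infty\frac{p(\om-p)^2}{2\om}\,dp+\frac\pi4\int_0^\infty pa\,dp=\frac\pi{48}z^3-\frac\pi8z .\qedhere
\]
\end{proof}

\subsection{The $a$-theorem}
For $d=3$, the anomaly $a$ is normalised so that the formal entropy of a ball in a conformal theory contains the term $-4a\log(R/\varepsilon)$. The massless scalar has $a=1/360$.

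\begin{theorem}\label{ath}
Let $d=3$. The function
\[
a(z)=\frac1{360}+\frac18\big(z^2\Delta S''-z\Delta S'\big)
\]
satisfies $a(z)<1/360$ for all $z>0$, with $a(0^+)=1/360$ and $a(\infty)=0$. The area coefficient $\Delta S'/2z$ is strictly decreasing and has a finite limit $\sigma$, and
\[
\Delta S=\sigma z^2+\frac1{90}\log z+o(\log z),\qquad z\to\infty .
\]
\end{theorem}
\begin{proof}
By Theorem \ref{sos}, $a(z)=\frac1{360}-\frac18Q(z)$, so the first claims follow from Lemma \ref{IR}. Also $(\Delta S'/z)'=-Q/z^3$, whence
\[
z\Delta S'=2\sigma z^2+z^2\int_z^\infty Q(s)\,s^{-3}ds=2\sigma z^2+\frac1{90}+o(1).\qedhere
\]
\end{proof}
This is the statement argued for in \cite{CTT}. We do not decide whether $a(z)$ itself is monotone.

\section{Appendix. Elementary formulas}

\begin{identity}\label{parts}
If $e$ is smooth and real, and $-\nabla^2e=p^2e$, then
\[
S_{\langle e,0\rangle}=p^2S_{\langle0,e\rangle}+\frac\pi2\Big(\int_{\partial B}e^2-\int_Be^2\Big).
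\]
\end{identity}
\begin{proof}
Two integrations by parts give
\[
\int_B(1-r^2)\big(|\nabla e|^2-p^2e^2\big)=\int_B{\bf x}\cdot\nabla(e^2)=\int_{\partial B}e^2-d\int_Be^2 .
\]
Insert this in Theorem \ref{LM}.
\end{proof}

\begin{identity}\label{mom}
We have
\[
\int\g\,d\nu=\frac16,\qquad\int\g^2d\nu=\frac1{15},\qquad\int\kappa\,d\nu=\frac\pi8,\qquad\int\kappa^2d\nu=\frac13 .
\]
\end{identity}
\begin{proof}
The integrals of $1,\tau^2,\tau^4$ with respect to $\nu$ are $\frac12,\frac1{24},\frac7{480}$. The last two formulas reduce to $\int_\RR\tau\,d\tau/\sinh2\pi\tau=\frac18$ and $\int_\RR\tau^2d\tau/\sinh^2\pi\tau=\frac1{3\pi}$.
\end{proof}

\begin{identity}\label{free}
We have
\[
\int_0^\infty\mathsf s(\coth\pi k)\,k\tanh\pi k\,dk=\frac{\log2}8-\frac{3\zeta(3)}{16\pi^2}.
\]
\end{identity}
\begin{proof}
With $x=2\pi k$, we have $\mathsf s(\coth\pi k)=x/(e^x-1)-\log(1-e^{-x})$ and $\tanh\pi k=1-2/(e^x+1)$. So $4\pi^2$ times the integral equals
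\[
\int_0^\infty\frac{x^2dx}{e^x+1}-\int_0^\infty x\log(1-e^{-x})\,dx-2\int_0^1\frac{\log s\,\log(1-s)}{1+s}\,ds .
\]
The first two terms contribute $\frac32\zeta(3)$ and $\zeta(3)$. The last integral is the classical Euler sum $\frac{13}8\zeta(3)-\frac{\pi^2}4\log2$.
\end{proof}

\end{document}
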